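\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\large\bf A Hamiltonian for Scalar Field Collapse\\ Beyond Singularity Formation}

\vspace{1cm}
{\bf Abstract}
\end{center}
We extend the partially gauge fixed Hamiltonian of Daghigh, Gegenberg and Kunstatter to slices that end on the black hole singularity and advance along it. This supplies the boundary conditions with a time dependent singularity mass that those authors left open. The models treated include spherically symmetric Einstein gravity in every dimension $d\geq4$. We derive the fall-off conditions from the field equations and show that no surface term makes the Hamiltonian differentiable on the original phase space. After adding a variable conjugate to the logarithm of the renormalized mass, and a canonical field on the singularity, we obtain a finite, differentiable action with nothing held fixed at the origin, and a conserved symplectic form. For black holes with the standard causal structure we construct a slicing of the whole future development in which the mass of the singularity is finite, rises continuously from zero, and at late times is bounded by the horizon mass. We also find the threshold beyond which Painlev\'e-Gullstrand slices cannot reach the singularity.

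\vfill
\end{titlepage}

\section{Introduction}

A black hole made by collapse has a regular centre at early times and a singularity at late times. A canonical description intended for quantization should cover both stages, since quantum gravity is expected to matter most in the second. Spherical collapse of a massless scalar field is the simplest field theory in which to look for one.

Daghigh, Gegenberg and Kunstatter \cite{dgk}, building on work of Husain and Winkler \cite{hw}, obtained a simple horizon penetrating Hamiltonian for this system within generic 2-D dilaton gravity. Their boundary conditions are modelled on Painlev\'e-Gullstrand (PG) coordinates. They admit a singularity only if the slices are frozen there, so that its mass is constant. The authors asked for boundary conditions under which this mass is non-zero and varies in time, so that a spacetime could be followed from a regular origin to a singular one.

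The purpose of this paper is to give such boundary conditions and the Hamiltonian system that goes with them. The formalism of \cite{dgk} has since been used for numerical evolution up to the onset of the singularity \cite{zk}, where the need for new boundary conditions was noted again, and it has been carried over to Gauss-Bonnet gravity \cite{tlkm}. Other gauges lead to local Hamiltonians \cite{agp,gk,ckrv} or to reduced actions for the exterior \cite{bkk}. To our knowledge none of these treatments covers slices that advance along a singularity while it absorbs the field.

Much more is known about the solutions. In four dimensions Christodoulou \cite{chr91} showed that the singularity is spacelike and that the mass function blows up there. An and Zhang \cite{az} bounded the blow-up rates, and Li \cite{li} proved the Kasner asymptotics anticipated in \cite{bdv}. In that case the leading terms found in Section 2 are therefore known. We need them for generic dilaton models and with all derivatives, so we include a proof. It uses estimates along characteristics of the kind found in \cite{rendall,az}. Variations of Kasner data also enter a recent first law for the interior of static hairy black holes \cite{xl}.

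Two cancellations make a Hamiltonian description possible. The mass function diverges at a rate that depends on the solution, but the lapse vanishes at the same rate. In the variation of the Hamiltonian, the logarithmic divergences of the gravitational and matter terms are equal and opposite. What remains is a finite contact form on the boundary values. It has no integrating factor, so no surface term of Regge-Teitelboim type \cite{rt} can remove it. It can be absorbed by enlarging the phase space, which gives our main result, the action (\ref{action}). Keeping track of the symplectic flux through a boundary is an idea familiar from null infinity \cite{as,wz}, and in vacuum our extra variable reduces to a boundary clock of the kind used by Kucha\v{r} \cite{kuchar}.

\section{Classical Action and Solutions Near the Singularity}

We use the action of \cite{dgk} in units $G=l=1$:
\be
S=\frac12\int d^2x\sqrt{-g}\left(\phi R+V(\phi)-h(\phi)|\nabla\psi|^2\right),
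\ee
with
\be
V=\frac{dj}{d\phi},\qquad j=\phi^a,\qquad h=\phi^b,\qquad 0<a<2,\quad 0<b\leq1 .
\ee
Up to constant rescalings, Einstein gravity in $d=n+2\geq4$ dimensions is the case $a=1-1/n$, $b=1$. Its physical metric is $ds^2/j+r^2d\Omega_n^2$ with $r=n\phi^{1/n}$. The field equations are
\be
\nabla\nabla\phi=\tfrac12Vg-h\left(d\psi\otimes d\psi-\tfrac12|\nabla\psi|^2g\right),\qquad \nabla\cdot(h\nabla\psi)=0 .
\ee
The equation obtained by varying $\phi$ follows from these wherever $d\phi\neq0$. We define the mass function $\cM$ and a function $Q$ by
\be
Q=2\cM-j=-|\nabla\phi|^2 .
\ee
In ingoing null coordinates,
\be
ds^2=Qw^2dv^2+2w\,dv\,d\phi,\qquad w>0,
\label{ef}
\ee
the trapped region is $Q>0$. With subscripts $v,\phi$ denoting partial derivatives, the field equations are
\begin{align}
&(\ln w)_\phi=h\psi_\phi^2,\qquad (Qw)_\phi=-Vw, \label{radial}\\
&Q_v=2h\psi_v\left(\psi_v/w-Q\psi_\phi\right),\qquad (h\psi_\phi)_v+(h\psi_v-Qwh\psi_\phi)_\phi=0 . \label{wave}
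\end{align}

In the trapped region set $\tau=-\ln\phi$ and
\be
E=\tfrac12Qw,\quad K=E^{-1}\partial_v,\quad \alpha=h\psi_\phi,\quad \beta=\alpha-hK\psi,\quad \nu=\frac{a\phi^a}{Q}.
\ee
The equations become
\begin{align}
&\partial_\tau\ln E=\nu,\qquad \partial_\tau\ln Q=\nu+\phi^{1-b}\alpha^2, \label{ev1}\\
&(\partial_\tau+\phi K)\alpha=\tfrac b2(\beta-\alpha)-\nu\alpha,\qquad \partial_\tau\beta=\tfrac b2(\alpha-\beta)-\nu\beta, \label{ev2}\\
&Z:=(\ln Q)_v+(\alpha+\beta)\psi_v=0 . \label{Z}
\end{align}
Given (\ref{ev1}), the pair (\ref{ev2}) is equivalent to the wave equation $\alpha_v=(E\alpha+E\beta)_\phi$ together with $\psi_{v\phi}=\psi_{\phi v}$. These equations give $(E(\ln Q)_v)_\phi=-2E\alpha\alpha_v/h$ and $(E(\alpha+\beta)\psi_v)_\phi=2E\alpha\alpha_v/h$. Hence the constraint (\ref{Z}) propagates:
\be
(EZ)_\phi=0 .
\label{Zprop}
\ee

To describe remainders, let $\cR$ be the algebra of smooth functions that are bounded as $\phi\to0$ by powers of $|\ln\phi|$, together with each of their derivatives with respect to $\ln\phi$ and the other variables. The bounds are locally uniform in those other variables. If $f\in\cR$ is bounded above, then $e^f\in\cR$. If $\phi f_\phi\in\phi^\epsilon\cR$ with $\epsilon>0$, then $f=f_0+\phi^\epsilon\cR$, where $f_0$ is smooth and independent of $\phi$. We also put
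\be
\begin{array}{lll}
\ell=\ln\phi,& \epsilon_0=\min(a,1)&\mbox{if } b=1,\\
\ell=0,& \epsilon_0=\min(a,b,1-b)&\mbox{if } b<1.
\end{array}
\ee

\begin{result}\label{r1}
Take smooth trapped data obeying (\ref{Z}) on a segment $\phi=\phi_0$, $v_1\leq v\leq v_2$, with $E\geq E_1>\phi_0/(v_2-v_1)$. The solution exists throughout
\[
\Delta=\{0<\phi\leq\phi_0,\ \ v_1+(\phi_0-\phi)/E_1\leq v\leq v_2\}.
\]
There are smooth functions $A$, $B$, $\mu>0$ and $E_0>0$ of $v$ such that
\be
\begin{array}{ll}
\ln Q=\ln2\mu-A^2\ell+\phi^{\epsilon_0}\cR,\qquad & \psi=A\ell+B+\phi^{\epsilon_0}\cR,\\[3pt]
\alpha,\ \beta=A+\phi^{\epsilon_0}\cR, & E=E_0+\phi^{\epsilon_0}\cR,
\end{array}
\label{asym}
\ee
and they obey the balance law
\be
d\ln\mu+2A\,dB=0 .
\label{balance}
\ee
\end{result}

To prove this, note from (\ref{ev1}) that $E$ and $Q$ increase with $\tau$. Thus $0<\nu\leq Ce^{-a\tau}$, the function $\ln E$ is bounded, and characteristics followed backwards stay in $\Delta$. Suppose that a pair $f=(f_1,f_2)$ satisfies
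\[
(\partial_\tau+\phi K)f_1=\tfrac b2(f_2-f_1)+J_1,\qquad \partial_\tau f_2=\tfrac b2(f_1-f_2)+J_2 .
\]
Let $\|\cdot\|$ be the supremum over $v$ and over both components at fixed $\tau$. Integration along the characteristics shows that $y=e^{b\tau/2}\|f\|$ obeys $y\leq y(\tau_0)+\int(\frac b2y+e^{b\tau/2}\|J\|)d\tau$. Gronwall's inequality then gives
\be
\|f\|(\tau)\leq\|f\|(\tau_0)+\int_{\tau_0}^\tau\|J\|\,d\tau .
\label{max}
\ee
For $f=(\alpha,\beta)$ we have $\|J\|\leq Ce^{-a\tau}\|f\|$. So $\alpha$ and $\beta$ are bounded, and $\ln Q=O(\bar\tau)$ with $\bar\tau=1+\tau-\tau_0$.

We next show by induction on $m$ that
\be
K^m\alpha,\ K^m\beta,\ K^m\ln E=O(1),\qquad K^m\ln Q=O(\bar\tau).
\label{ind}
\ee
If $\Lambda$ is either $\partial_\tau$ or $\partial_\tau+\phi K$, then $[\Lambda,K]=-\nu K$, so that
\be
\Lambda K^m=K^m\Lambda-\sum_{p=0}^{m-1}\binom{m}{p+1}(K^p\nu)K^{m-p}.
\label{comm}
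\ee
Let $y_m(\tau)$ be the largest value of $\|(K^m\alpha,K^m\beta)\|$ up to time $\tau$, and let $z_m=\|K^m\ln Q\|$. The induction hypothesis gives $|K^p\nu|\leq Ce^{-a\tau}\bar\tau^p$ for $p<m$, and $|K^m\nu|\leq Ce^{-a\tau}(\bar\tau^m+z_m)$. Applying (\ref{comm}) to (\ref{ev1}) and (\ref{ev2}), and using (\ref{max}), we find
\begin{align*}
y_m&\leq C+C\int_{\tau_0}^\tau e^{-a\tau}(\bar\tau^m+y_m+z_m)\,d\tau,\\
z_m&\leq C+C\int_{\tau_0}^\tau(1+y_m+e^{-a\tau}z_m)\,d\tau .
\end{align*}
The second inequality implies $z_m\leq C\bar\tau(1+y_m)$. Inserted in the first, this bounds $y_m$. The equation for $K^m\ln E$ is then linear with integrable coefficient and source, which completes the induction.

Since $\partial_v=EK$, the bounds (\ref{ind}) also hold for $v$-derivatives, and the equations control the $\tau$-derivatives. The solution of the hyperbolic system therefore cannot break down at finite $\tau$. Moreover $\alpha,\beta,\ln E,\ln Q\in\cR$ and $\nu\in\phi^a\cR$. From $\partial_\tau\psi=-\phi^{1-b}\alpha$ we get $\psi\in\cR$, so $\alpha-\beta=hK\psi\in\phi^b\cR$. Now $\partial_\tau\beta\in\phi^{\epsilon_0}\cR$, which gives the expansions of $\beta$ and $\alpha$. Those of $\psi$, $E$ and $\ln Q$ follow by integration. In (\ref{Z}) the terms proportional to $\ell$ cancel, and the limit $\phi\to0$ is (\ref{balance}). This proves Result \ref{r1}.

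The quantity called the mass of the singularity in \cite{dgk} is the limit of $\cM$ at $\phi=0$. For $b<1$ this limit is $\mu$. For $b=1$ we have instead $\cM\simeq\mu\phi^{-A^2}$, and we call $\mu$ the renormalized mass. If $\cM$ stays finite along a segment of the singularity, then $A=0$ there, and (\ref{balance}) makes $\mu$ constant. Thus {\em in Einstein gravity a finite limit of $\cM$ cannot vary along the singularity}. The boundary conditions we seek must let $\cM$ diverge.

The one-form $ds=E_0dv$ is unchanged when the rays are relabelled, so $s$ is a natural coordinate on the singularity. For analytic $A(s)$, $B(s)$ and $\mu(s)>0$, the balance law is the only restriction. To see this we use the following theorem of Kichenassamy and Rendall \cite{kr}, in the form of Theorem 4.2 and Remark 4.1 of \cite{ar}. Consider
\be
\phi u_\phi+\Gamma u=f(\phi,v,u,u_v),
\label{fuchs}
\ee
where $\Gamma$ is a constant positive diagonal matrix. Let $f$ be analytic for $\phi>0$ and extend holomorphically in $(v,u,u_v)$ to a fixed domain, on which $f$ and its first derivatives in $u,u_v$ are locally uniformly $O(\phi^\theta)$ for some $\theta>0$. Then near $\phi=0$ there is a unique solution, analytic for $\phi>0$, that tends to zero as $\phi\to0$. Its $v$-derivatives also tend to zero.

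Take $v=s$ and $\kappa=\epsilon_0/4$, and substitute
\[
\begin{array}{ll}
\beta=A+\phi^{2\kappa}u_1,\qquad &\psi=A\ell+B+\phi^\kappa u_2,\\
\ln E=\phi^\kappa u_3, &\ln Q=\ln2\mu-A^2\ell+\phi^\kappa u_4
\end{array}
\]
into (\ref{ev1}), the $\beta$ equation in (\ref{ev2}), and $h\psi_\phi=\alpha$, where $\alpha$ now stands for $\beta+hK\psi$. The result has the form (\ref{fuchs}) with $\Gamma=\kappa\,{\rm diag}(2,1,1,1)$ and $\theta=\kappa/2$, on a complex neighbourhood in which ${\rm Re}\,A^2>-\kappa$. By (\ref{Zprop}), $EZ$ equals its limit at $\phi=0$, which vanishes when (\ref{balance}) holds. We have thus obtained a solution with the prescribed $A$, $B$ and $\mu$.

\section{Hamiltonian Analysis}

With the metric written as
\be
ds^2=X^2\left(-\sigma^2dt^2+(dx+Ndt)^2\right),\qquad X=e^\rho,
\label{adm}
\ee
the constraints are \cite{dgk}
\begin{align*}
\mathcal{G}&=\phi''-\phi'\rho'-\Pi_\phi\Pi_\rho-\tfrac12X^2V+\tfrac12\left(\Pi^2/h+h\psi'^2\right),\\
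\mathcal{F}&=\rho'\Pi_\rho-\Pi_\rho'+\phi'\Pi_\phi+\psi'\Pi ,
\end{align*}
where $\Pi$ is conjugate to $\psi$. Following \cite{dgk} we fix only the spatial coordinate. We take $x=\phi$, which differs from their choice $\phi'=j$ by a fixed change of coordinate. Their lapse function is our $\sigma X^2$ on PG slices. Solving $\mathcal{F}=0$ for $\Pi_\phi$ and writing $D=\Pi_\rho=XP$ leaves the Lagrangian density $P\dot X+\Pi\dot\psi-\sigma\cC$, with shift $N=\sigma D$ and
\be
\cC=-X^2\cM'+\frac12\left(\frac{\Pi^2}{h}+h\psi'^2\right)+D\,\Pi\psi',\qquad 2\cM=P^2-\frac1{X^2}+j .
\label{C}
\ee
This is the three-term Hamiltonian density of \cite{dgk}.\footnote{The first term is normalized as in the reduced Lagrangian of \cite{dgk} and as in \cite{zk}.} Its equations of motion are the field equations in the chart $(t,\phi)$. PG slices are those with $X^2=1/j$ and $P\geq0$.

Note that $Q=(D^2-1)/X^2$. Where $D>1$ we define $\cE$, $q$ and $k$ by
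\be
\cE=\tfrac12\sigma X^2Q,\qquad \psi'=q/h+Dk,\qquad \Pi=-(Dq+hk).
\label{qk}
\ee
Substitution gives two identities that hold off shell:
\begin{align}
\sigma\cC&=-\cE\left[(\ln Q)'+\frac VQ+\frac{q^2}{h}+hk^2+2Dqk\right], \label{id1}\\
\sigma X^2\delta\cM-\sigma(h\psi'+D\Pi)\,\delta\psi&=\cE\left(\delta\ln Q+2q\,\delta\psi\right). \label{id2}
\end{align}
The left side of (\ref{id2}) is the surface term that arises at the inner end of the slice when $\int\sigma\cC\,d\phi$ is varied.

Let a solution (\ref{ef}) be sliced by curves $v=Y(t,\phi)$ with $\dot Y>0$ and $Y'>0$. Comparison with (\ref{adm}) gives
\be
D=1+QwY',\qquad X^2=wY'(1+D),\qquad \sigma X^2=w\dot Y .
\label{dict1}
\ee
In the trapped region the equation $\dot\psi=N\psi'+\sigma\Pi/h$ then gives
\be
\cE=E\dot Y,\qquad q=\tfrac12(\alpha+\beta),\qquad k=\tfrac12K\psi .
\label{dict2}
\ee
In particular (\ref{Z}) reads
\be
\partial_t\ln Q+2q\dot\psi=0 .
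\label{flux}
\ee

The constraint (\ref{C}) lets us embed the analytic solutions of Section 2 in collapse spacetimes. Take a compact segment of the singularity. A slightly longer curve $\phi=\phi_1+cv$, with $\phi_1>0$ small and then $c>0$ small, is spacelike and trapped, and its domain of dependence contains a neighbourhood of the segment. Near each end of this curve, cut off $\psi'$ and $\Pi$ smoothly over a short interval, keep $X$, and solve $\cC=0$ for $P$. This is a regular ordinary differential equation because $P>0$, so $Q$ stays positive if the interval is short enough.

Beyond the cut-offs $\cM$ takes constant values $M_\pm>0$, and $P=(Q+X^{-2})^{1/2}$ solves the constraint for any $X$. Over a further short interval we deform $X^2$ to $1/j$, after which $P=\sqrt{2M_\pm}$. On the outer side these vacuum PG data continue to infinity. On the inner side we keep $X^2=1/j$ and $\psi'=0$, so that the constraint is $\Pi^2=2hPP'/j$. We let $P$ fall to zero at some $\phi>0$ in such a way that $P$ and $\sqrt{PP'}$ are smooth. The remaining core is the vacuum with $\cM=0$. We have shown:

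\begin{result}\label{r2}
Any analytic $A(s)$, $B(s)$, $\mu(s)>0$ obeying (\ref{balance}) on a compact interval occur on the singularity that develops from some smooth initial data with a regular centre and a vacuum exterior. In particular every positive analytic $\mu(s)$ occurs, for example with $A=1$ and $B=-\frac12\ln\mu$.
\end{result}

\section{Boundary Conditions at the Singularity}

We call a history $(X,P,\psi,\Pi,\sigma)$ with $X,\sigma>0$ {\em admissible} if it meets the following conditions, whether or not it solves the field equations. Near $\phi=0$, for some $\epsilon>0$,
\be
\begin{array}{ll}
\ln Q=\ln2\mu-A^2\ell+\phi^\epsilon\cR,\qquad & \psi=A\ell+B+\phi^\epsilon\cR,\\[3pt]
q=A+\phi^\epsilon\cR, & \cE=\cE_0+\phi^\epsilon\cR,\\[3pt]
k,\ \ln D\in\cR, & 1+\epsilon\leq D\leq\phi^{\epsilon-1}.
\end{array}
\label{bc}
\ee
Here $A$, $B$, $\mu>0$ and $\cE_0>0$ are arbitrary smooth functions of time, and we may take $\epsilon\leq\epsilon_0$. The conditions at infinity are a separate matter, and we adopt the simplest ones. For large $\phi$,
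\be
X^2=1/j,\qquad P=\sqrt{2M_\infty(t)},\qquad \sigma X^2=1,\qquad \psi'=\Pi=0 .
\label{bcinf}
\ee
Variations are taken along smooth families that satisfy these conditions locally uniformly, with the parameter of the family counted among the variables in $\cR$.

These conditions place no restriction on the solutions of Result \ref{r1}. Consider any slicing with
\be
Y=Y_0(t)+\phi^\epsilon\cR,\qquad \dot Y_0>0,
\label{Y}
\ee
for which $D=1+2EY'$ satisfies the last line of (\ref{bc}). Substituting $v=Y$ preserves $\cR$, and $f(Y)=f(Y_0)+\phi^\epsilon\cR$ for smooth $f$. Hence (\ref{asym}) and (\ref{dict2}) imply all of (\ref{bc}), with
\be
\cE_0=E_0\dot Y_0=\frac{ds}{dt},
\ee
for as long as the slices meet the singular segment. Such slicings always exist. One may take
\be
Y=t+\gamma(\phi),\qquad \gamma'=\phi^{-\lambda}e^{f(\phi)},\qquad \gamma(0)=0,
\label{gam}
\ee
with $0\leq\lambda<1$ and $f\in\cR$ bounded.

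Exact PG slices are more delicate. For them $D^2=1+Q/j$, so that
\be
Y'=F(Y,\phi),\qquad F=\frac{\sqrt{1+Q/j}-1}{2E}.
\ee
For $b=1$, $F$ is bounded above and below by positive multiples of $\phi^{-(a+A(Y)^2)/2}$. If $A(v_0)^2>2-a$, then $\int_0F\,d\phi$ diverges along any curve that tends to $(v_0,0)$. No PG slice can end at such a point.

If $A(v_0)^2<2-a$, or if $b<1$, then $F\in\phi^{\epsilon-1}\cR$ near $v_0$. The equation $Y=t+\int_0^\phi F(Y,\phi)\,d\phi$ is then a contraction in the supremum norm for small $\phi$. All $Y$-derivatives of $F$ are integrable, so the fixed point has bounded $t$-derivatives of all orders. The relation $\phi Y'=\phi F$ now gives (\ref{Y}), and $D$ satisfies the last line of (\ref{bc}). To summarize:

\begin{result}\label{r3}
Every solution of Result \ref{r1} obeys (\ref{bc}) in the slicings (\ref{gam}). For $b<1$ it also obeys them in a PG slicing. For $b=1$ this is true where $A^2<2-a$, and the PG lapse then vanishes as $(\cE_0/\mu)\phi^{A^2}$. Points with $A^2>2-a$ are reached by no PG slice.
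\end{result}

By Result \ref{r2}, both cases arise from regular data. In Einstein gravity radial lengths scale as $\phi^{(A^2-a)/2}$ and $r$ as $\phi^{1-a}$, so the threshold is the isotropic Kasner point. Leaving the time gauge unfixed is therefore essential.

We now turn to the Hamiltonian
\be
H=\int_0^\infty\sigma\cC\,d\phi+M_\infty .
\label{H}
\ee
On an admissible history the bracket in (\ref{id1}) lies in $\phi^{\epsilon-1}\cR$. For $b=1$ this is because the terms $\mp A^2/\phi$ in $(\ln Q)'$ and $q^2/h$ cancel. Also $\psi$ and $\ln X=\frac12\ln[(D^2-1)/Q]$ lie in $\cR$, while $D,\Pi\in\phi^{\epsilon-1}\cR$. Hence
\be
\sigma\cC,\quad P\dot X=D\,\partial_t\ln X,\quad \Pi\dot\psi\quad\in\ \phi^{\epsilon-1}\cR .
\label{integrable}
\ee
The Hamiltonian and the Liouville term are finite, and both may be varied under the integral sign. The inner surface term of \cite{dgk}, which is $\sigma X^2\cM$ in our coordinate, has the finite limit $\cE_0$ even when $\cM$ diverges.

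Cut off the integral at small $\phi$, vary, and integrate by parts. The surface term at infinity cancels $\delta M_\infty$. By (\ref{id2}), the one at the cut-off is
\[
\cE_0\left[\delta\ln\mu-2A\,\delta A\,\ell+2A(\delta A\,\ell+\delta B)\right]+\phi^\epsilon\cR .
\]
The logarithms cancel, and we obtain
\be
\delta H=\mbox{(bulk terms)}+\cE_0\,\vartheta,\qquad \vartheta=\delta\ln\mu+2A\,\delta B .
\label{dH}
\ee

One would normally subtract from $H$ a function whose variation is $\cE_0\vartheta$. This requires $\delta(\cE_0\vartheta)=0$, where $\delta$ is now the exterior derivative on phase space. Taking the wedge product with $\vartheta$ gives
\be
2\,\cE_0\ \delta\ln\mu\wedge\delta A\wedge\delta B=0 .
\ee
But $\mu$, $A$ and $B$ are independent, even on the constraint surface. To exhibit a smooth three-parameter family, take $q=A$, $k=0$ and $D=2$ near the origin. The constraint is then the linear equation $Q'+A^2Q/h+V=0$, whose integration constant is $\mu$, and the data can be continued outward as in Section 3. We conclude:

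\begin{result}\label{r4}
If the slices advance along the singularity, so that $\cE_0\neq0$, no surface term makes $H$ differentiable on the space of fields $(X,P,\psi,\Pi)$ obeying (\ref{bc}). This remains true if the lapse is allowed to depend on the fields.
\end{result}

Imposing a relation among $\mu$, $A$ and $B$ would discard solutions that develop from regular data, by Result \ref{r2}. One must either freeze the slices, as in \cite{dgk}, or add variables.

\section{An Extended Phase Space}

We add a coordinate $L>s_0$, where $s_0$ is a fixed constant, and two smooth fields $\sA(s)$, $\sB(s)$ on the interval $s_0\leq s\leq L$. The only condition linking them to the slice is the continuity requirement $\sB(L)=B$. The action is
\be
\boxed{\ S=\int_{t_1}^{t_2}\!dt\left[\int_0^\infty\!(P\dot X+\Pi\dot\psi)\,d\phi-L\,\frac{\dot\mu}{\mu}-2\int_{s_0}^{L}\!\sA\dot\sB\,ds-H\right]\ }
\label{action}
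\ee
with $H$ given by (\ref{C}) and (\ref{H}). Dots on $\sA$ and $\sB$ are taken at fixed $s$. By (\ref{integrable}), $S$ is finite and differentiable along admissible families.

To vary the new terms, write $\sA_L=\sA(L)$. The condition $\sB(L)=B$ gives $\delta B=\delta\sB+\sB_s\delta L$ and $\dot B=\dot\sB+\sB_s\dot L$ at $s=L$. The moving endpoint therefore contributes
\[
2\sA_L\,(\dot L\,\delta\sB-\dot\sB\,\delta L)=2\sA_L\,(\dot L\,\delta B-\dot B\,\delta L).
\]
Combining this with (\ref{dH}), we find
\begin{align}
\delta S={}&\mbox{(bulk terms)}+\big[\Theta\big]_{t_1}^{t_2}+2\int dt\int_{s_0}^L(\dot\sA\,\delta\sB-\dot\sB\,\delta\sA)\,ds\nonumber\\
&+\int dt\Big[(\dot L-\cE_0)\,\delta\ln\mu+2(\dot L\sA_L-\cE_0A)\,\delta B-\Big(\frac{\dot\mu}{\mu}+2\sA_L\dot B\Big)\delta L\Big],
\label{dS}
\end{align}
where
\be
\Theta=\int_0^\infty(P\,\delta X+\Pi\,\delta\psi)\,d\phi-L\,\delta\ln\mu-2\int_{s_0}^L\sA\,\delta\sB\,ds .
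\ee

Consider variations that vanish at $t_1$ and $t_2$. Those of compact support give the field equations and $\dot\sA=\dot\sB=0$. The variations $\delta\mu$, $\delta B$ and $\delta L$ are independent: near the origin one can rescale $X$ at fixed $D$ and shift $\psi$, and one can change $L$, adjusting $\sB$ in each case. Since $\cE_0>0$, the equations at the boundary are
\be
\dot L=\cE_0,\qquad \sA_L=A,\qquad \dot\sA=\dot\sB=0,\qquad \dot\mu=-2A\mu\dot B .
\label{beq}
\ee
The last of these is the limit of (\ref{flux}), so every admissible solution already satisfies it. The others are solved by integrating $\dot L=\cE_0$ and setting $\sA(L(t))=A(t)$ and $\sB(L(t))=B(t)$, with any smooth continuation to $s<L(t_1)$. Thus $L$ is the position $s$ at which the slice meets the singularity, and $\sA,\sB$ record the field absorbed so far.

On a family of solutions (\ref{dS}) reduces to $\delta S=[\Theta]_{t_1}^{t_2}$. The two-form $\Omega=\delta\Theta$ is therefore conserved. Explicitly,
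\begin{align}
\Omega={}&\int_0^\infty(\delta P\wedge\delta X+\delta\Pi\wedge\delta\psi)\,d\phi\nonumber\\
&-\delta L\wedge(\delta\ln\mu+2\sA_L\,\delta B)-2\int_{s_0}^L\delta\sA\wedge\delta\sB\,ds .
\label{Omega}
\end{align}
It is also non-degenerate on the unconstrained phase space. Pairing a null vector with variations of compact support shows that its components along $X,P,\psi,\Pi,\sA,\sB$ vanish, and with them those along $\mu$ and $B$. Pairing it with a variation that has $\delta\mu\neq0$ and $\delta B=0$ then removes its $L$ component. We have arrived at our main result.

\begin{result}\label{r5}
For $0<a<2$ and $0<b\leq1$, the action (\ref{action}) is finite and differentiable on admissible histories, with no quantity held fixed at the singularity. Its stationary points are exactly the admissible solutions of the field equations, supplemented by (\ref{beq}), and every admissible solution can be so supplemented. The form (\ref{Omega}) is finite, non-degenerate and conserved.
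\end{result}

The Hamiltonian keeps the three-term density of \cite{dgk} and has no explicit time dependence. The singularity enters only through two terms in the symplectic potential. By Results \ref{r2} and \ref{r3}, the solutions include collapse spacetimes with any positive analytic profile of $\mu$ on a compact interval.

\section{Singularity Formation}

We now follow a single spacetime from the regular stage to the singular one. We restrict attention to Einstein gravity in $d\geq4$ dimensions. Let $\Sigma$ carry smooth PG data with a regular centre, with $\psi'=\Pi=0$ at large radius, and with ADM mass $M_\infty>0$. Define
\be
\gamma(\phi)=\int_0^\phi\frac{d\phi}{j+\sqrt{2M_\infty j}}\,,\qquad t=v-\gamma(\phi),
\label{time}
\ee
where the ingoing ray that leaves $\Sigma$ at $\phi$ is labelled by $v=\gamma(\phi)$. Then $\Sigma$ is the slice $t=0$. Since $1+D>0$ on $\Sigma$, $\phi$ initially decreases along the ingoing rays, and by the Raychaudhuri equation it continues to do so. The chart (\ref{ef}) therefore covers the future development away from the centre.

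We assume the standard causal structure of a black hole formed by collapse:
\begin{quote}
(C) Every ingoing ray extends to $\phi=0$. For some $t_*>0$, the rays with $v<t_*$ end at the regular centre, and each ray with $v>t_*$ contains a trapped sphere.
\end{quote}
In four dimensions this is the alternative to dispersal that Christodoulou established for generic data of bounded variation \cite{chr91,chr99}. It is not used outside this section.

By (\ref{radial}), $w$ increases with $\phi$ on each ray, and
\be
M_0(v):=\frac12Qw+\frac12\int_0^\phi Vw\,d\phi
\label{M0}
\ee
is finite and independent of $\phi$. It is the limit of $\frac12Qw$ at the origin. For $v<t_*$ it vanishes, because $Q\to0$ at a regular centre. For $v>t_*$ it is positive, as one sees by evaluating (\ref{M0}) at a trapped sphere. Dominated convergence shows that $M_0$ is continuous for all $v>0$, so $M_0(t_*)=0$. The integral in (\ref{M0}) is at most $jw$, and hence
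\be
0\leq M_0(v)\leq w\cM
\label{bound}
\ee
at every point of the ray. In particular $-Q\leq j$.

The level sets of $t$ are spacelike. Indeed, $j\gamma'$ and $w$ both increase with $\phi$ along a ray, so $j\gamma'w$ is at most its value where the ray leaves $\Sigma$. By (\ref{dict1}) that value is $1/(1+D)\leq1$. Therefore
\be
X^2=w\gamma'\,(2+Qw\gamma')\geq w\gamma'>0 .
\ee
In the vacuum exterior $w=1$, and (\ref{dict1}) reduces to (\ref{bcinf}).

Each ray with $v>t_*$ has a neighbourhood of rays that are trapped at small $\phi$, with $E$ bounded below because it increases inward. Result \ref{r1} then applies with $\phi_0$ small. The slicing (\ref{time}) has the form (\ref{gam}) with $\lambda=a/2$. So the history is admissible for $t>t_*$, and $\cE_0(t)=M_0(t)$.

For $0<t<t_*$ the slices meet the centre in a tip, which can be rounded off. Let $\bar t$ be a smooth spherically symmetric function near the centre that equals $v$ on it. It is a time function there, with $\bar t=v-cr+O(r^2)$ for some $c(v)>0$. Since $\gamma=o(r)$, we have $t>\bar t$ just off the centre. In that neighbourhood replace $t$ by
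\[
\bar t+\zeta\,\Xi(z),\qquad z=(t-\bar t)/\zeta .
\]
Here $\Xi$ is smooth and convex, constant near $z=0$ and equal to $z$ for $z\geq1$. The function $\zeta(\bar t)>0$ has $|\zeta'|\leq\frac12$ and is small enough to confine the change to that neighbourhood and to $0<t<t_*$. The new function is smooth at the centre, and its gradient is
\[
\left[1-\Xi'+\zeta'\,(\Xi-z\Xi')\right]d\bar t+\Xi'\,dt .
\]
Convexity gives $0\leq\Xi-z\Xi'\leq1-\Xi'$. The two coefficients are thus non-negative and not both zero, so this is again a time function. On smooth slices through a regular centre there is no inner surface term.

Finally, a ray that leaves $\Sigma$ in the untrapped vacuum exterior starts with $w=1$, so $w\leq1$ along it. Evaluating (\ref{M0}) at its starting point $\phi_\Sigma$, and at the apparent horizon $\phi_h$ where $Q=0$ and $\cM=M_h$, gives
\be
M_0=M_\infty-\frac12\int_0^{\phi_\Sigma}(1-w)V\,d\phi=M_h-\frac12\int_0^{\phi_h}(1-w)V\,d\phi .
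\label{split}
\ee
For $M_0=0$ the first equality is a version of Christodoulou's formula for the mass on a regular light cone \cite{chr86}. In general it divides the ADM mass between the singularity and the field that remains outside it.

\begin{result}\label{r6}
Under (C), the whole future development of $\Sigma$ is foliated by spacelike slices that are PG at large radius. They have a regular centre for $t<t_*$. For $t>t_*$ they end on the singularity and, with $L=\int_0^tM_0\,dt$, give a stationary point of (\ref{action}) whenever $t_*<t_1<t_2$ and $0<s_0<L(t_1)$. The mass $M_0(t)=\lim_{\phi\to0}\sigma X^2\cM$ is continuous, zero for $t\leq t_*$, and smooth and positive for $t>t_*$. For all sufficiently large $t$ it is at most the mass of the apparent horizon on the ray $v=t$.
\end{result}

If the field decays, in the sense that $w\to1$ at each fixed $\phi>0$ as $v\to\infty$, then (\ref{split}) and dominated convergence give $M_0-M_h\to0$. We have not proved this decay; for decay estimates in four dimensions see \cite{dr,ag}. When it holds, $M_0(t)$ behaves as anticipated in \cite{dgk}, except that its limit is the final black hole mass, which is less than the ADM mass if radiation escapes.

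\section{Conclusions: Toward the Quantum Dynamics of the Singularity}

The action (\ref{action}) continues the canonical description of collapse into the stage in which the singularity absorbs matter. For $b<1$ the limit of the mass function itself is finite and can vary in time. In Einstein gravity that is impossible, and its role is shared between the phase space function $\mu$ and the lapse-weighted mass $M_0$.

Some questions remain. We have not treated couplings with $b>1$. The fall-off conditions are conditions on histories: they hold for solutions that develop from smooth trapped data, but we have not shown that arbitrary data obeying them on a single slice can be evolved. At the instant $t_*$ we have established continuity of $M_0$ and $L$ only, and we make no claim about symplectic flux through the first singular point.

Our results are classical, but they suggest three changes to the quantization programme of \cite{hw,dgk}:
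\begin{enumerate}
\item The state space should contain a factor for the canonical field $(\sA,\sB)$. Already classically, the symplectic form of the slice alone is not conserved.
\item The pair $(\ln\mu,L)$ should be quantized along with the fields. Since $L$ increases monotonically, it is a candidate clock for the interior.
\item The time gauge should not be fixed to be exactly PG near the singularity, since such slices miss every point with $A^2>2-a$.
\end{enumerate}
If a unitary representation of the extended system can be found, the information lost to the singularity would be described by a partial trace over these boundary variables.

\end{document}
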